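\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{H\"older regularity for the linearized porous medium equation under optimal time regularity}}
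\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove H\"older estimates up to the boundary for weak solutions of $a\omega^p\pa_tu-\dv(A\nabla u)+\dots=f$, where $\omega$ is comparable to the distance to the boundary and $A$ is measurable. Jin and Xiong obtained such estimates for $p>-1$ in smooth domains, assuming high integrability of $\pa_ta$. We show that half a time derivative of $a$ suffices, for every $p>-2$ and every bounded open set with the capacity density condition. The time regularity is optimal: a concave modulus of continuity $\varpi$ of $a$ in time guarantees the estimate if and only if $\int_0^1\varpi(h)^2h^{-2}\,dh<\infty$.
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^n$, $n\ge1$, and write $d(x)=\dist(x,\R^n\setminus\Omega)$. Take a measurable weight $\omega$ with $\Lambda^{-1}d\le\omega\le\Lambda d$ and an exponent
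\begin{equation}\label{eq:p}
p>-2.
\end{equation}
The subject of this paper is the problem
\begin{equation}\label{eq:main}
\begin{split}
\cL u:=a\omega^p\pa_tu-\dv(A\nabla u+\be u)+\bb\cdot\nabla u+cu&=f-\dv\bF\quad\text{in }\Omega\times(-1,0),\\
u&=0\quad\text{on the parabolic boundary}.
\end{split}
\end{equation}
The coefficients are real measurable functions of $(x,t)$, and
\begin{equation}\label{eq:ellip}
0<\lambda\le a\le\Lambda,\qquad A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad(\xi\in\R^n).
\end{equation}

Such problems arise when $v^p\pa_tv=\Delta v$ is linearized at a solution comparable to $d$. This nonlinear equation describes fast diffusion for $p>0$, flow in a porous medium for $-1<p<0$, and very fast diffusion for $-2<p<-1$. The comparison with $d$ is treated in DiBenedetto-Kwong-Vespri \cite{DKV}, Aronson-Peletier \cite{AP} and Jin-Tu-Xiong-Zheng \cite{JTXZ2}, respectively.

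For weights independent of time, Harnack and H\"older estimates go back to Chiarenza-Serapioni \cite{CS} and Guti\'errez-Wheeden \cite{GW}. When $a$ depends on time, \eqref{eq:main} is in neither divergence nor nondivergence form. The closest result to ours is that of Jin-Xiong \cite[Theorems 5.11 and 5.16]{JX}. They prove H\"older continuity up to the boundary when $p>-1$, $\Omega$ is smooth, and $\pa_ta\in L^q(d^p\,dx\,dt)$ with $q$ large. Their proof needs $p>-1$ because it measures level sets with $d^p\,dx$. In the uniformly parabolic case, Wang \cite{Wang} assumes instead an upper bound on $\pa_ta$; this one-sided hypothesis is not comparable with ours. Below $p=-1$, Dong-Phan-Tran \cite{DPT} proved Sobolev estimates under a mean oscillation condition, and Jin-Tu-Xiong-Zheng \cite{JTXZ1} proved boundary and Schauder estimates for nondivergence equations in smooth domains. For $a\omega^p\equiv1$, Hara \cite{H1,H2} obtained globally H\"older continuous solutions in rough domains, with sources almost as singular as $d^{-2}$.

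We assume only the capacity density condition on $\Omega$: for some $\kappa>0$,
\begin{equation}\label{eq:cdc}
\operatorname{cap}\big(\overline{B_r(x_0)}\setminus\Omega,\,B_{2r}(x_0)\big)\ge\kappa r^{n-2}\qquad(x_0\in\pa\Omega,\ r>0).
\end{equation}
Lipschitz domains and simply connected planar domains satisfy it. We replace $|\pa_ta|$ by the square of
\[
Sa(x,t)=\Big(\int_{-1}^0\frac{|a(x,t)-a(x,s)|^2}{|t-s|^2}\,ds\Big)^{1/2},
\]
which measures half a time derivative. Fix $q>\frac{n+2}2$ and $\sigma>0$. For a function $g$, extended by zero in time, put
\[
\|g\|_{q,\sigma}=\sup_{(x,t)}\,d(x)^{2-\sigma}\Big(\fint_{B_{d(x)/2}(x)\times(t-d(x)^{p+2},\,t)}|g|^q\Big)^{1/q}.
\]
This is finite, for instance, if $|g|\le d^{\sigma-2}$. Our remaining hypotheses are
\begin{equation}\label{eq:hyp}
\begin{gathered}
\|V\|_{q,\sigma}\le\Lambda,\quad\text{where }V:=d^p(Sa)^2+|\bb|^2+|\be|^2+|c|,\\
F_0:=\|f\|_{q,\sigma}+\|\bF/d\|_{2q,\sigma}<\infty .
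\end{gathered}
\end{equation}
They follow from the hypotheses of \cite{JX}; see Remark \ref{rem:JX}.

Our main theorem says that under these conditions \eqref{eq:main} has a unique weak solution, and
\[
\|u\|_{C^{\alpha'}(\overline\Omega\times[-1,0])}\le CF_0
\]
for some $\alpha'>0$. In particular, let $|a(x,t)-a(x,s)|\le\varpi(|t-s|)$ with $\varpi$ a concave modulus of continuity. The estimate then holds whenever
\begin{equation}\label{eq:dini}
\int_0^1\frac{\varpi(h)^2}{h^2}\,dh<\infty .
\end{equation}
Conversely, we show that if \eqref{eq:dini} fails, then bounded solutions have no common modulus of continuity, even in the interior. Thus $a\in C^s_t$ is sufficient exactly when $s>\frac12$, and $\varpi(h)\approx h^{1/2}|\log h|^{-\mu}$ is sufficient exactly when $\mu>\frac12$. To our knowledge, both directions are new even for $p=0$ in a ball.

The threshold of half a derivative also occurs in Lions' maximal regularity problem, where it concerns $A$ rather than $a$; see Auscher-Egert \cite{AE} and Niebel \cite{Niebel}. In this paper $A$ has no regularity at all.

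The rest of the paper proceeds as follows.
\begin{itemize}
\item Section \ref{sec:sob} sets up the spaces. Lemma \ref{lem:T} is the estimate that substitutes for a bound on $\pa_ta$.
\item Section \ref{sec:weak} defines weak solutions and proves energy estimates and a compactness lemma.
\item Section \ref{sec:holder} contains the interior estimate (Theorem \ref{thm:int}), the estimate near the boundary (Theorem \ref{thm:bdry}), and the main result (Theorem \ref{thm:main}).
\item Section \ref{sec:sharp} shows that \eqref{eq:dini} is necessary (Theorem \ref{thm:sharp}).
\end{itemize}

We do not run the De Giorgi iteration on \eqref{eq:main} itself. Energy estimates come from Kaplan's device of testing with a Hilbert transform \cite{Kaplan}; see \cite{ABES} for its use with local solutions. The compactness method, as in Avellaneda-Lin \cite{AL}, then reduces the problem to a weight independent of time. For that equation we measure level sets with Lebesgue measure, so $d^p$ need not be integrable.

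\section{Sobolev spaces and inequalities}\label{sec:sob}

\subsection{Weighted spaces with half a time derivative}

Absorbing $(\omega/d)^p$ into $a$, we take $\omega=d$ and write $\rho=ad^p$. Unless stated otherwise, $C$ depends only on $n,p,q,\sigma,\lambda,\Lambda,\kappa$ and $\diam\Omega$. We write $q'=q/(q-1)$.

For an interval $J$ let $S_Jv(t)^2=\int_J|v(t)-v(s)|^2|t-s|^{-2}\,ds$, and from now on let $S=S_\R$. Extend $a$ to all times by repeated even reflection. Then $Sa$ is bounded by a constant times the reflected extension of $S_{(-1,0)}a$, so \eqref{eq:hyp} persists up to a constant. Extend $A$ by the identity and all other coefficients and data by zero.

By \eqref{eq:cdc}, there is $K=K(n,\kappa)$ such that, with $D=\Omega$,
\begin{align}
\int_D\frac{\varphi^2}{d^2}&\le K\int_D|\nabla\varphi|^2,\label{eq:hardy}\\
\int_{B_r(x_0)}\varphi^2&\le Kr^2\int_{B_r(x_0)}|\nabla\varphi|^2\qquad(r>0)\label{eq:poinc}
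\end{align}
for all $x_0\in\pa\Omega$ and all $\varphi\in H^1_0(D)$, extended by zero. The first inequality is due to Ancona \cite{Ancona} and Lewis \cite{Lewis}, and is classical for $n=1$. The second is Maz'ya's \cite[Chapter 14]{Mazya}.

Call an open set $D$ \emph{admissible} if $0\notin D$, \eqref{eq:hardy} holds, and \eqref{eq:poinc} holds with $x_0=0$. Here, and whenever we work in $D$, $d$ is the distance to $\R^n\setminus D$. Each set $(\Omega-x_0)/R$ with $x_0\in\pa\Omega$ is admissible. We use the cylinders
\[
Q_r=B_r\times(-r^2,0),\qquad \cQ_R=(D\cap B_R)\times(-R^{p+2},0),
\]
and their translates $Q_r(x,t)$ and $\cQ_R(x,t)$.

For $z=(x,t)$ put $r=c_*d(x)$ and $P(z)=B_r(x)\times(t-r^{p+2},t)$. We fix $c_*=c_*(p)\le\frac1{10}$ so small that, for admissible $D$ and $t\le0$, every $P(z)$ that meets $\cQ_2$ lies in $\cQ_3$. The \emph{rescaled variables} of $P(z)$ are $(y,s)\mapsto(x+ry,t+r^{p+2}s)$. They map $Q_1$ onto $P(z)$.

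Let $H$ be the Hilbert transform in $t$, with multiplier $i\operatorname{sgn}\tau$. For $v,w\in H^{1/2}(\R)$, Plancherel's theorem gives $\|Sv\|_2^2=2\pi\int|\tau||\hat v|^2$ and
\begin{equation}\label{eq:pair}
\langle\pa_tv,w\rangle=\frac1{2\pi}\iint\frac{(Hv(t)-Hv(s))(w(t)-w(s))}{(t-s)^2}\,ds\,dt .
\end{equation}
Since $\pa_t$ is local, the pairing also makes sense for $v\in H^{1/2}_\loc$ and $w$ of compact support. For functions of $(x,t)$, all pairings are also integrated in $x$. We often use
\begin{equation}\label{eq:prod}
S(vw)\le\|v\|_{L^\infty}Sw+|w|\,Sv .
\end{equation}

For a ball $B$ and a bounded interval $J$, let $E(B\times J)$ be the space with norm
\[
\|v\|_{E(B\times J)}^2=\iint_{B\times J}v^2+|\nabla v|^2+(S_Jv)^2,
\]
and define $E_\loc$ accordingly. For bounded $D$ satisfying \eqref{eq:hardy}, let $\cE$ be the completion of $C_c^\infty(D\times\R)$ under
\[
\|v\|_\cE^2=\iint|\nabla v|^2+d^p(Sv)^2 .
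\]
Then $H$ is an isometry of $\cE$, and $\iint d^pv^2\le C\|v\|_\cE^2$ by \eqref{eq:p} and \eqref{eq:hardy}.

\subsection{Inequalities}

The parabolic Sobolev embedding gives $E(Q_1)\subset L^{2(n+2)/n}(Q_1)$. Since $q'<\frac{n+2}n$, the embedding into $L^{2q'}(Q_1)$ is compact, and
\begin{equation}\label{eq:sob}
\|v\|^2_{L^{2q'}(Q_1)}\le\eta\|v\|^2_{E(Q_1)}+C_\eta\|v\|^2_{L^2(Q_1)}\qquad(\eta>0).
\end{equation}

\begin{lem}\label{lem:form}
For $v\in\cE$ and $\va>0$,
\[
\iint|g|v^2\le\|g\|_{q,\sigma}\Big(\va\|v\|_\cE^2+C_\va\iint d^pv^2\Big).
\]
\end{lem}

\begin{proof}
On each $P=P(z)$, H\"older's inequality and \eqref{eq:sob} in the rescaled variables give
\[
\iint_P|g|v^2\le C\|g\|_{q,\sigma}\iint_Pd^\sigma\Big[\eta\big(|\nabla v|^2+d^p(Sv)^2\big)+C_\eta d^{-2}v^2\Big].
\]
Sum over a covering of $D\times\R$ with bounded overlap and fix $\eta$ small. Then use $d^{\sigma-2}\le\eta'd^{-2}+C_{\eta'}d^p$ with $\eta'$ small, and \eqref{eq:hardy}.
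\end{proof}

The next lemma gives a meaning to $-\int vw\,\pa_t\rho$. Put
\[
T(v,w)=\langle\pa_tv,\rho w\rangle+\langle\pa_tw,\rho v\rangle .
\]

\begin{lem}\label{lem:T}
Let $\rho\in L^\infty(\R)$ with $S\rho\in L^{2q}_\loc(\R)$. If $v,w\in H^{1/2}(\R)$ have compact support, then
\begin{equation}\label{eq:T}
|T(v,w)|\le C\big(\|vS\rho\|_2\|Sw\|_2+\|wS\rho\|_2\|Sv\|_2\big).
\end{equation}
If $v\in H^{1/2}_\loc$ and $\varphi$ is Lipschitz with compact support, then
\begin{equation}\label{eq:quad}
\langle\pa_tv,\rho\varphi\rangle=T(v,\varphi)-\int\rho v\,\pa_t\varphi,\qquad
2\langle\pa_tv,\rho v\varphi\rangle=T(v,v\varphi)-\int\rho v^2\pa_t\varphi .
\end{equation}
If moreover $v$ is locally bounded and $\Phi\in C^2(\R)$, then
\begin{equation}\label{eq:chain}
\langle\pa_tv,\rho\Phi'(v)\varphi\rangle=T(\Phi(v),\varphi)-\int\rho\Phi(v)\pa_t\varphi .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:prod} and $H^{1/2}(\R)\subset L^{2q'}(\R)$, both sides of \eqref{eq:T} are continuous on functions supported in a fixed interval. So we may take $v,w$ smooth, and then $T(v,w)=\int\rho U'$ with $U=vw$. Let $\tau_hU=U(\cdot+h)$. The Fourier transform and $\int_0^\infty(2\sin h-\sin2h)h^{-2}dh=2\log2$ give
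\[
U'=\frac1{4\log2}\int_0^\infty(\tau_h-\tau_{-h})(2-\tau_h-\tau_{-h})U\,\frac{dh}{h^2},
\]
and the integral converges absolutely in $L^1(\R)$. Moving the first factor onto $\rho$, we get
\[
|T(v,w)|\le C\iint_{\R^2}|\rho(t+h)-\rho(t-h)|\,|U(t+h)-U(t)|\,\frac{dh\,dt}{h^2}.
\]
Now
\[
|U(t+h)-U(t)|\le|v(t)|\,|w(t+h)-w(t)|+|w(t+h)|\,|v(t+h)-v(t)|.
\]
Apply the Cauchy-Schwarz inequality to each term. For the first, use
\[
\int|\rho(t+h)-\rho(t-h)|^2h^{-2}\,dh\le4S\rho(t)^2.
\]
For the second, substitute $s=t+h$ and use $\int|\rho(s)-\rho(s-2h)|^2h^{-2}\,dh=2S\rho(s)^2$. This proves \eqref{eq:T}.

The identities \eqref{eq:quad} follow from the product rule for $\pa_t(v\varphi)$. For \eqref{eq:chain}, mollify $v$. Then $v_\va\to v$ strongly in $H^{1/2}_\loc$, while $\Phi(v_\va)$ and $\rho\Phi'(v_\va)\varphi$ converge weakly in $H^{1/2}_\loc$ by \eqref{eq:prod}. Hence the identity $\langle\pa_tv_\va,\rho\Phi'(v_\va)\varphi\rangle=\langle\pa_t\Phi(v_\va),\rho\varphi\rangle$ passes to the limit, and \eqref{eq:quad} finishes the proof.
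\end{proof}

We also need test functions that are cut off sharply at the top of a cylinder.

\begin{lem}\label{lem:top}
Let $w\in E(Q_{1/2})$ be bounded. Let $\varphi$ be Lipschitz with compact support in $Q_{1/8}$ and $|\varphi|+|t\pa_t\varphi|\le1$. Then
\[
|T(w,\varphi)|\le C\|S\rho\|_{L^{2q}(Q_1)}\big(\|w\|_{L^\infty(Q_{1/2})}+\|w\|_{E(Q_{1/2})}\big).
\]
\end{lem}

\begin{proof}
Take a dyadic partition of unity $\phi_j(t)=\phi(2^jt)$ on $(-\infty,0)$ with $\phi$ supported in $[-2,-\frac12]$. Let $\tilde\phi_j(t)=\tilde\phi(2^jt)$, where $\tilde\phi\in C_c^\infty(-4,-\frac14)$ equals $1$ near the support of $\phi$. Then $T(w,\varphi)=\sum_{j\ge5}T(\tilde\phi_jw,\phi_j\varphi)$, with $x$ ranging over $B_{1/8}$.

The seminorm $\|S\cdot\|_{L^2(\R)}$ is invariant under dilations. Hence $\|S(\phi_j\varphi)\|_2\le C$ and $\|S(\tilde\phi_jw)\|_2\le C(\|w\|_\infty+\|w\|_E)$. By H\"older's inequality, $\|\tilde\phi_jS\rho\|_2\le C2^{-j/(2q')}\|S\rho\|_{L^{2q}(Q_1)}$. Apply \eqref{eq:T} and sum in $j$.
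\end{proof}

\section{Weak solutions}\label{sec:weak}

\subsection{Definitions}

Put
\[
\cB(u,\varphi)=\langle\pa_tu,\rho\varphi\rangle+\iint(A\nabla u+\be u)\cdot\nabla\varphi+(\bb\cdot\nabla u+cu)\varphi .
\]
By \eqref{eq:prod} and \eqref{eq:sob}, this is defined for $u,\varphi\in E_\loc$ when $\varphi$ has compact support.

\begin{defn}
A function $u\in E_\loc$ is a \emph{weak solution} of $\cL u=f-\dv\bF$ in an open cylinder if $\cB(u,\varphi)=\iint f\varphi+\bF\cdot\nabla\varphi$ for all $\varphi\in E_\loc$ with compact support in it. It \emph{vanishes on the lateral boundary} in a cylinder $\cQ$ if
\begin{equation}\label{eq:bc}
\iint_\cQ d^{-2}\min\{u^2,|u|^\ell\}<\infty\qquad\text{for some }\ell\ge2 .
\end{equation}
It is a weak solution of \eqref{eq:main} if \eqref{eq:bc} holds in $\Omega\times(-1,0)$ and its extension by zero is a weak solution in $\Omega\times(-\infty,0)$.
\end{defn}

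Condition \eqref{eq:bc} implies $u\in L^2(\cQ)$. It holds if $u\in L^2((-1,0);H^1_0(\Omega))$, by \eqref{eq:hardy}, and it holds if $|u|\le Cd^\alpha$ for some $\alpha>0$. The second case is needed because \eqref{eq:hyp} allows solutions like $d^\sigma$, which may have infinite energy.

\begin{rem}\label{rem:JX}
The hypotheses of \cite[Theorem 5.16]{JX} imply, for some
\[
q>\max\Big\{\frac{n+2}2,\frac{n+p+2}2,\frac{n+2p+2}{p+2}\Big\},
\]
that $\pa_ta\in L^q(d^p)$, that $|\bb|^2,|\be|^2,|\bF|^2\in L^q$, and that $c,f\in L^q+d^pL^q(d^p)$. Let $\mathcal M$ be the uncentered maximal operator in $t$. Then $|a(x,t)-a(x,t+h)|\le\min\{\Lambda,|h|\mathcal M(\pa_ta)(x,t)\}$, and so
\[
(Sa)^2\le4\Lambda\,\mathcal M(\pa_ta).
\]
Thus $(Sa)^2\in L^q(d^p)$, and \eqref{eq:hyp} holds with $\sigma=\min\{1-\frac{n+p+2}{2q},\,p+2-\frac{n+2p+2}q\}$.

The weak solutions of \cite{JX} lie in $E_\loc$, so they are weak solutions in our sense. Indeed, let $w_\va$ be the mollification in time of $\zeta u$, where $\zeta$ is an interior cut-off function. By Friedrichs' commutator lemma, $\rho\pa_tw_\va$ is bounded in $L^{(2q')'}+L^2H^{-1}$. Testing with $Hw_\va$ and using \eqref{eq:hilb} below bounds $\|Sw_\va\|_2$.
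\end{rem}

\subsection{Energy estimates, uniqueness and existence}

In the next proposition $D$ is bounded and satisfies \eqref{eq:hardy}, and the coefficients satisfy \eqref{eq:ellip} and $\|V\|_{q,\sigma}\le\Lambda$ on $D\times\R$. For $g=(g_0,\bg)$, let $N(g)$ be the least constant such that $\iint|g_0\varphi|+|\bg||\nabla\varphi|\le N(g)\|\varphi\|_\cE$ for all $\varphi\in\cE$.

\begin{prop}\label{prop:LM}
There is $\gamma_0\ge0$, which can be taken to be $0$ if $\|V\|_{q,\sigma}$ is small enough, such that the following hold.

{\rm(i)} If $N(g)<\infty$ and $g=0$ for $t\notin(t_0,t_1)$, then $\cL u=g_0-\dv\bg$ has a weak solution in $D\times\R$ with $u=0$ for $t<t_0$ and $\|e^{-\gamma_0t}u\|_\cE\le CN(e^{-\gamma_0t}g)$.

{\rm(ii)} Let $\cL u=0$ in $D\times(-\infty,t_1)$ and $u=0$ for $t<t_0$. If $\vartheta(t)u\in\cE$ for all $\vartheta\in C_c^\infty(-\infty,t_1)$, then $u=0$.
\end{prop}

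\begin{proof}
By \eqref{eq:prod} and Lemma \ref{lem:form}, $\cB$ extends to a bounded form on $\cE$. Write $Y(v)=\|V^{1/2}v\|_2$. Since $2\langle\pa_tv,\rho v\rangle=T(v,v)$, \eqref{eq:T} gives
\begin{equation}\label{eq:basic}
\cB(v,v)\ge\lambda\|\nabla v\|_2^2-CY(v)\|v\|_\cE .
\end{equation}
In \eqref{eq:pair} take $w=\rho Hv$, and write
\[
w(t)-w(s)=\rho(s)\big(Hv(t)-Hv(s)\big)+Hv(t)\big(\rho(t)-\rho(s)\big).
\]
This gives
\begin{equation}\label{eq:hilb}
2\pi\langle\pa_tv,\rho Hv\rangle\ge\lambda\|d^{p/2}Sv\|_2^2-\|d^{p/2}(Sa)Hv\|_2\,\|d^{p/2}Sv\|_2 .
\end{equation}
Let $\delta_0=\lambda/(2\Lambda)$ and $\cB_\gamma(v,\varphi)=\cB(v,\varphi)+\gamma\iint\rho v\varphi$ for $\gamma\ge0$. From \eqref{eq:basic} and \eqref{eq:hilb},
\[
\cB_\gamma(v,v+\delta_0Hv)\ge\frac1C\|v\|_\cE^2+\frac{\gamma\lambda}2\iint d^pv^2-C\big(Y(v)^2+Y(Hv)^2\big).
\]
By Lemma \ref{lem:form}, the right side is at least $\|v\|_\cE^2/(2C)$ for $\gamma\ge\gamma_0$, with $\gamma_0$ as stated. The operator $1+\delta_0H$ is invertible on $\cE$, so the Lax-Milgram lemma applies to $\cB_\gamma$. Writing $v=e^{-\gamma t}u$ with $\gamma=\gamma_0$, we obtain a solution $u$. We also obtain, with $C$ independent of $\gamma\ge\gamma_0$,
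\begin{equation}\label{eq:apriori}
\|e^{-\gamma t}u\|_\cE\le CN(e^{-\gamma t}g)\quad\text{for every solution with }e^{-\gamma t}u\in\cE .
\end{equation}

Suppose $v=e^{-\gamma t}u\in\cE$, and let $\phi_L=e^{-\mu\max\{t,-L\}}$. Then $\phi_Lu$ solves the equation with $g$ replaced by $\phi_Lg+(\rho\phi_L'u,0)$. Since $|\phi_L'|\le\mu\phi_L$, \eqref{eq:apriori} gives
\[
\|\phi_Lv\|_\cE\le CN(\phi_Le^{-\gamma t}g)+C\mu\|\phi_Lv\|_\cE .
\]
Fix $\mu=1/(2C)$ and let $L\to\infty$, to find $e^{-(\gamma+\mu)t}u\in\cE$. By induction, \eqref{eq:apriori} holds along a sequence $\gamma\to\infty$. Its right side is at most $Ce^{-\gamma t_0}N(g)$, which forces $u=0$ for $t<t_0$.

For (ii), let $t_2<t_1$ and take $\vartheta=1$ on $[t_0-1,t_2]$. Then $\cL(\vartheta u)=\rho\vartheta'u$ vanishes for $t<t_2$, and $e^{-\gamma t}\vartheta u\in\cE$ for all $\gamma$. Letting $\gamma\to\infty$ in \eqref{eq:apriori} gives $u=0$ for $t<t_2$.
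\end{proof}

By the \emph{uniformly parabolic setting} we mean $p=0$ on $B_1\times\R$, with the norms
\[
\|V\|_*=\sup_t\|V\|_{L^q(B_1\times(t-1,t))},\qquad F_*=\|f\|_{L^q(Q_1)}+\|\bF\|_{L^{2q}(Q_1)} .
\]
Here $\|V\|_{q,\sigma_0}\le C\|V\|_*$ for $D=B_1$ and $\sigma_0=2-\frac{n+2}q$. Rescaling $Q_r(z)\subset Q_1$ to $Q_1$ multiplies $\|V\|_*$ by at most $r^{\sigma_0}$ and $F_*$ by at most $r^{\sigma_0/2}$. In the rescaled variables of $P(z)$, the equation \eqref{eq:main} is in this setting, with ellipticity constants depending on $\lambda,\Lambda,p$, and
\begin{equation}\label{eq:whit}
\|V\|_*\le Cr^\sigma\|V\|_{q,\sigma},\qquad F_*\le Cr^\sigma F_0 .
\end{equation}

\begin{lem}\label{lem:cacc}
In the uniformly parabolic setting, there is $\va_0>0$ such that if $\|V\|_*\le\va_0$, then every weak solution $u\in L^2(Q_1)$ satisfies
\[
\|u\|_{E(Q_{1/2})}\le C\Gamma,\qquad\text{where }\Gamma=\|u\|_{L^2(Q_1)}+F_* .
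\]
\end{lem}

\begin{proof}
Assume first that $G=\|\nabla u\|_{L^2(Q_{3/4})}$ is finite. Take $\zeta$ smooth, equal to $1$ on $Q_{1/2}$ and to $0$ on $Q_1\setminus Q_{3/4}$. For $t<0$ we have $\cL(\zeta u)=g_0-\dv\bg$, where
\[
g_0=\zeta f+\rho u\,\pa_t\zeta+(\bF+u\bb-u\be)\cdot\nabla\zeta-A\nabla u\cdot\nabla\zeta,\qquad\bg=\zeta\bF+uA\nabla\zeta .
\]
Extend $g$ by zero. The last term of $g_0$ contributes at most $CG$ to $N(g)$, and the other terms at most $C\Gamma$. Let $w$ be the solution from Proposition \ref{prop:LM}(i), with $\gamma_0=0$. By part (ii), $w=\zeta u$ for $t<0$. Hence
\begin{equation}\label{eq:c1}
\|u\|_{E(Q_{1/2})}\le C\|w\|_\cE\le C(G+\Gamma).
\end{equation}
Now test the equation for $w$ with $w$. The last term of $g_0$ is paired with $\zeta u$, and $Y(w)\le C\va_0^{1/2}\|w\|_\cE$. So \eqref{eq:basic} gives
\begin{equation}\label{eq:c2}
\|\nabla u\|^2_{L^2(Q_{1/2})}\le C\va_0^{1/2}(G+\Gamma)^2+C\Gamma(G+\Gamma)\le C\va_0^{1/2}G^2+C\va_0^{-1/2}\Gamma^2 .
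\end{equation}

We absorb $G$ as in Simon \cite{Simon}. Given a cylinder $Q'\Subset Q_1$, let
\[
\Sigma=\sup_{Q_r(z)\subset Q'}r^2\iint_{Q_{r/2}(z)}|\nabla u|^2<\infty .
\]
Cover $Q_{r/2}(z)$ by a bounded number of cylinders $Q_{r/8}(z_i)$ with $Q_{r/2}(z_i)\subset Q_r(z)$, and apply \eqref{eq:c2} after rescaling $Q_{r/4}(z_i)$. This gives $\Sigma\le C\va_0^{1/2}\Sigma+C\va_0^{-1/2}\Gamma^2$. For $\va_0$ small we get $\Sigma\le C\Gamma^2$, independently of $Q'$. Thus $G\le C\Gamma$ for every $u$, and \eqref{eq:c1} concludes the proof.
\end{proof}

\subsection{Compactness}

Our limit equations have the form
\begin{equation}\label{eq:frozen}
\bar\rho(x)\,\pa_tv=\dv\big(\bar A(x,t)\nabla v\big),
\end{equation}
with $\bar A$ symmetric, bounded and uniformly elliptic. The next proof follows the div-curl argument of Murat-Tartar \cite{MT}.

\begin{lem}\label{lem:comp}
Let $u_k$ be weak solutions in an open cylinder, bounded in $E_\loc$. Suppose that $A_k$ satisfies \eqref{eq:ellip} and that $\rho_k$ and $1/\rho_k$ are bounded in $L^\infty_\loc$. Suppose also that $(S\rho_k)^2$, $|\bb_k|^2$, $|\be_k|^2$, $c_k$, $f_k$ and $|\bF_k|^2$ tend to $0$ in $L^q_\loc$. Then a subsequence converges in $L^2_\loc$ to a weak solution $v$ of \eqref{eq:frozen}. Here $\bar\rho$ is a weak limit of $\rho_k$, and the ellipticity constants of $\bar A$ depend only on $\lambda$ and $\Lambda$.
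\end{lem}

\begin{proof}
Along a subsequence, $u_k\to v$ weakly in $E_\loc$ and strongly in $L^{2q'}_\loc$, $A_k\nabla u_k\rightharpoonup\xi$ in $L^2_\loc$, and $\rho_k\rightharpoonup\bar\rho$ weakly-$*$ in $L^\infty_\loc$. For a bounded interval $J$,
\[
\int_J\int_J|\rho_k(t)-\rho_k(s)|^2\,ds\,dt\le|J|^2\int_J(S\rho_k)^2\,dt,
\]
so $\bar\rho$ does not depend on $t$.

Let $\varphi\in C_c^\infty$. By \eqref{eq:T}, the terms $T(u_k,\varphi)$ and $T(u_k,u_k\varphi)$ formed with $\rho_k$ tend to $0$. Test with $\varphi$ and with $u_k\varphi$, and use \eqref{eq:quad}. We get $\bar\rho\,\pa_tv=\dv\xi$ and
\[
\lim_{k\to\infty}\iint\varphi A_k\nabla u_k\cdot\nabla u_k=\iint\tfrac12\bar\rho v^2\pa_t\varphi-v\,\xi\cdot\nabla\varphi=\iint\varphi\,\xi\cdot\nabla v .
\]
The last equality comes from testing the limit equation with $v\varphi$. Now $A_k\nabla u_k\cdot\nabla u_k$ dominates both $\lambda|\nabla u_k|^2$ and $\lambda\Lambda^{-2}|A_k\nabla u_k|^2$. By weak lower semicontinuity,
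\[
\xi\cdot\nabla v\ge\lambda|\nabla v|^2,\qquad\xi\cdot\nabla v\ge\lambda\Lambda^{-2}|\xi|^2\qquad\text{a.e.}
\]
In particular $|\xi|\le\Lambda^2\lambda^{-1}|\nabla v|$. Put $\bar A=I$ where $\nabla v=0$, and elsewhere
\[
\bar A=\frac{\xi\otimes\xi}{\xi\cdot\nabla v}+I-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}.
\]
Then $\bar A\nabla v=\xi$, and the inequalities above make $\bar A$ bounded and uniformly elliptic.
\end{proof}

\section{H\"older regularity}\label{sec:holder}

\subsection{Interior H\"older estimates}

We use the following known result; see \cite{CS} or \cite[Theorems 4.3 and 5.5]{JX}. If $\bar\rho$ lies between two positive constants, then weak solutions of \eqref{eq:frozen} in $Q_1$ satisfy
\begin{equation}\label{eq:known}
\|v\|_{C^{\alpha_0,\alpha_0/2}(Q_{1/2})}\le C\|v\|_{L^2(Q_1)},
\end{equation}
where $\alpha_0\in(0,1)$ and $C$ depend only on $n$ and the bounds for $\bar\rho$ and $\bar A$.

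\begin{thm}\label{thm:int}
In the uniformly parabolic setting, let $\|V\|_*\le\Lambda$ and $\alpha_1=\frac12\min\{\alpha_0,\sigma_0\}$. Then every weak solution $u\in L^2(Q_1)$ satisfies
\[
\|u\|_{C^{\alpha_1,\alpha_1/2}(Q_{1/2})}+\|u\|_{E(Q_{1/2})}\le C\big(\|u\|_{L^2(Q_1)}+F_*\big).
\]
\end{thm}

\begin{proof}
We claim that there are $\theta\in(0,\frac14)$, $\va>0$ and $C_0$ with the following property. If $\fint_{Q_1}u^2\le1$ and $\|V\|_*+F_*\le\va$, then
\begin{equation}\label{eq:step}
\fint_{Q_\theta}|u-m|^2\le\theta^{2\alpha_1}\quad\text{for some constant }m\text{ with }|m|\le C_0 .
\end{equation}
Take any sequence of such solutions with $\va\to0$. By Lemmas \ref{lem:cacc} and \ref{lem:comp}, a subsequence converges in $L^2(Q_{1/2})$ to a solution $v$ of \eqref{eq:frozen}. By \eqref{eq:known}, $|v(0,0)|\le C_0$ and $|v-v(0,0)|\le C_0\theta^{\alpha_0}$ in $Q_\theta$, where $C_0$ does not depend on the sequence or on $\theta$. Fix $\theta$ with $C_0\theta^{\alpha_0}<\theta^{\alpha_1}$. Then \eqref{eq:step} holds far along the subsequence, and the claim follows by contradiction.

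Now suppose $\fint_{Q_1}u^2\le1$ and $\|V\|_*+F_*\le\va'\le1$. Starting from $m_0=0$, apply the claim successively to
\[
u_j(x,t)=\theta^{-j\alpha_1}\big(u(\theta^jx,\theta^{2j}t)-m_j\big),
\]
and let $m_{j+1}=m_j+\theta^{j\alpha_1}m$. The $m_j$ stay bounded. The data for $u_j$ are rescalings of $f-m_jc$ and $\bF-m_j\be$. Since $\alpha_1\le\sigma_0/2$, their norm $F_*$ is at most $C\sqrt{\va'}$. So for $\va'$ small the iteration continues indefinitely, and $\fint_{Q_r}|u-\lim m_j|^2\le Cr^{2\alpha_1}$ for $r\le1$.

In general, rescale $Q_{r_0}(z)$ for $z\in\overline{Q_{1/2}}$ and a small fixed $r_0$, and divide $u$ by a large multiple of $\|u\|_{L^2(Q_1)}+F_*$. This achieves the required smallness. The H\"older bound follows from Campanato's criterion. The bound in $E$ follows from Lemma \ref{lem:cacc} and a covering.
\end{proof}

\subsection{Decay at the boundary for weights independent of time}

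Put $\nu=\max\{1,\frac1{p+2}\}$. For $0\le\eta\le1$, $0<d\le3$ and $\delta>0$,
\begin{equation}\label{eq:young}
d^p\eta^{2\nu-1}\le\delta d^{-2}\eta^{2\nu}+C\delta^{1-2\nu}.
\end{equation}
Indeed, the first term on the right suffices if $d^{p+2}\le\delta\eta$. Otherwise the left side is at most $\delta^{1-2\nu}d^{2\nu(p+2)-2}$.

We shall use the cut-off functions $\chi_j=\min\{(jd-1)_+,1\}$. Their gradients are supported in $\{d\le2/j\}$ and satisfy $|\nabla\chi_j|\le2/d$.

\begin{prop}\label{prop:frozen}
Let $D$ be admissible and $\lambda d^p\le\bar\rho\le\Lambda d^p$. Let $v\in L^2(\cQ_1)$ be a weak solution of \eqref{eq:frozen} with $(|v|-k)_+/d\in L^2(\cQ_1)$ for every $k>0$. There are $\alpha_2>0$ and $C$, depending only on $n,p,K,\lambda,\Lambda$ and the bounds for $\bar A$, such that
\[
\sup_{\cQ_R}|v|\le CR^{\alpha_2}\|v\|_{L^2(\cQ_1)}\qquad(0<R\le\tfrac12).
\]
\end{prop}

\begin{proof}
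\emph{Step 1: energy.} Let $k>0$, $w=(v-k)_+$ and $\frac12\le s<s'\le1$. Let $\zeta=\eta^\nu$, where $\eta$ is a cut-off function equal to $1$ on $\cQ_s$ and to $0$ on $\cQ_1\setminus\cQ_{s'}$, with $|\nabla\eta|+|\pa_t\eta|\le C/(s'-s)$. Since $\bar\rho$ is independent of $t$, the usual energy inequality holds with the test function $\zeta^2\chi_j^2w$. As $w/d\in L^2$, we may let $j\to\infty$. We find that $\zeta w(\cdot,t)\in H^1_0(D)$ for a.e.\ $t$, and
\[
\mathcal N^2:=\sup_t\int d^p(\zeta w)^2+\iint|\nabla(\zeta w)|^2\le C\iint\big(|\nabla\zeta|^2+d^p|\pa_t(\zeta^2)|\big)w^2<\infty .
\]
Apply \eqref{eq:young} with $\delta$ a small multiple of $s'-s$, and absorb the term with $d^{-2}$ by \eqref{eq:hardy}. This removes the weight from the right side:
\begin{equation}\label{eq:en}
\mathcal N^2\le C(s'-s)^{-2\nu}\iint_{\cQ_{s'}}w^2 .
\end{equation}

\emph{Step 2: boundedness.} Write $z=\zeta w$. If $p\le0$, then $\int z^2\le\int d^pz^2$. If $p>0$, then
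\[
\int z^2\le\Big(\int d^pz^2\Big)^{\frac2{p+2}}\Big(\int d^{-2}z^2\Big)^{\frac p{p+2}}.
\]
By \eqref{eq:hardy} and Sobolev's inequality, there is therefore $m_0>2$ with $\|z\|_{L^{m_0}_tL^2_x}+\|z\|_{L^2_tL^{m_0}_x}\le C\mathcal N$. Hence $\|z\|_{L^m}\le C\mathcal N$, where $\frac2m=\frac12+\frac1{m_0}<1$.

Given $k\ge0$ and $h>0$, let $y_j$ be the integral of $\big(v-k-h(1-2^{-j-1})\big)_+^2$ over $\cQ_{1/2+2^{-j-2}}$. By \eqref{eq:en} and the inequalities of H\"older and Chebyshev, $y_{j+1}\le C^{j+1}h^{-2\epsilon}y_j^{1+\epsilon}$ with $\epsilon=1-\frac2m$. So $y_j\to0$ if $h^2\ge Cy_0$, and
\begin{equation}\label{eq:sup}
\sup_{\cQ_{1/2}}(v-k)_+\le C\|(v-k)_+\|_{L^2(\cQ_{3/4})}\qquad(k\ge0).
\end{equation}

\emph{Step 3: decay.} Suppose $v\le1$ in $\cQ_1$. Let
\[
k_j=1-2^{-j},\qquad g_j=\min\{2^{j+1}(v-k_j)_+,1\},\qquad g=g_1+\dots+g_J .
\]
By \eqref{eq:en}, $\iint_{\cQ_{3/4}}|\nabla g_j|^2\le C$. These gradients are supported on disjoint sets, so $\iint_{\cQ_{3/4}}|\nabla g|^2\le CJ$. Also $g=J$ on $\{v>k_{J+1}\}$. By \eqref{eq:poinc} in $B_{3/4}$,
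\[
|\{v>k_{J+1}\}\cap\cQ_{3/4}|\le C/J .
\]
Then \eqref{eq:sup} gives $\sup_{\cQ_{1/2}}(v-k_{J+1})_+\le C2^{-J}J^{-1/2}$. For a fixed large $J$, this yields $v\le1-2^{-J-2}$ in $\cQ_{1/2}$.

The hypotheses are invariant under $(x,t)\mapsto(Rx,R^{p+2}t)$ and under $v\mapsto-v$. Hence $\sup_{\cQ_{R/2}}|v|\le(1-2^{-J-2})\sup_{\cQ_R}|v|$ for $R\le\frac12$. Iterate this, starting from \eqref{eq:sup} with $k=0$.
\end{proof}

\subsection{H\"older estimates near the boundary}

Fix $\ell\ge\max\{2,2/\sigma\}$. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=\min\{1,|s|^{\ell-2}\}$. Then
\[
\Phi(s)\approx|s\Phi'(s)|\approx s^2\Phi''(s)\approx\min\{s^2,|s|^\ell\}.
\]
Moreover $\Phi(2s)\le C\Phi(s)$, and $s\mapsto\Phi(\sqrt s)$ is comparable to a convex function. In the next two lemmas, constants may depend on $\ell$, and we assume:
\begin{equation}\label{eq:norm}
\begin{gathered}
D\text{ is admissible},\quad u\text{ is a weak solution in }\cQ_3,\quad\iint_{\cQ_3}d^{-2}\Phi(u)<\infty,\\
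\|u\|_{L^2(\cQ_3)}\le1,\qquad\|V\|_{q,\sigma}+F_0\le\va\le1 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:bcacc}
If \eqref{eq:norm} holds with $\va$ small enough, then $\iint_{\cQ_1}d^{-2}\Phi(u)\le C$.
\end{lem}

\begin{proof}
Let $\zeta=\eta^\nu$, where $\eta$ is a smooth cut-off function equal to $1$ on $\cQ_1$ and to $0$ on $\cQ_3\setminus\cQ_2$. Put
\[
I=\iint\zeta^2d^{-2}\Phi(u)<\infty,\qquad\vartheta_k(t)=\min\{(-kt-1)_+,1\},\qquad\varphi=\zeta^2\chi_j^2\vartheta_k .
\]
By Theorem \ref{thm:int}, $u$ is locally bounded, so we may test with $\Phi'(u)\varphi$. By \eqref{eq:chain},
\begin{equation}\label{eq:id}
\iint\varphi\Phi''(u)A\nabla u\cdot\nabla u+\Phi'(u)A\nabla u\cdot\nabla\varphi-\rho\Phi(u)\pa_t\varphi=\mathcal R(\varphi),
\end{equation}
where
\[
\mathcal R(\varphi)=-T(\Phi(u),\varphi)+\iint(\bF-\be u)\cdot\nabla\big(\Phi'(u)\varphi\big)+(f-\bb\cdot\nabla u-cu)\Phi'(u)\varphi .
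\]

To estimate the linear functional $\mathcal R$, take a Whitney partition of unity on $D$, and over each of its balls partition the negative time axis. This gives cylinders $P_i=P(x_i,t_i)$ of radii $r_i$, with $t_i\le0$ and bounded overlap, and functions $\psi_i\ge0$ with $\sum\psi_i=1$ on $D\times(-\infty,0)$. In the rescaled variables $(y,s)$ of $P_i$, the function $\psi_i$ has uniformly bounded first derivatives and compact support in $B_{1/8}\times(-\frac1{64},0]$. It vanishes near $s=0$ unless $t_i=0$. Only the $P_i$ that meet $\cQ_2$ matter, and they lie in $\cQ_3$. Set
\[
M_i=\Big(\fint_{P_i}u^2\Big)^{1/2}+r_i^\sigma,\qquad\xi_i=\sup_{P_i}\big(\eta+r_i^{1/\nu}\big)^{2\nu}.
\]
The oscillation of $\eta$ on $P_i$ is at most $Cr_i^{1/\nu}$. Hence $\xi_i\le C(\zeta^2+d^2)$ at every point of $P_i$. Also, uniformly in $j$ and $k$,
\[
|\psi_i\varphi|+|\nabla_y(\psi_i\varphi)|+|s\,\pa_s(\psi_i\varphi)|\le C\xi_i .
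\]

By \eqref{eq:whit} and Theorem \ref{thm:int}, the rescaled $u$ is bounded by $CM_i$ in $L^\infty(Q_{1/2})$ and in $E(Q_{1/2})$. So $\Phi(u)$ is bounded by $C\Phi(M_i)$ in both spaces, and $\Phi'(u)$ by $C\Phi(M_i)/M_i$. The rescaled coefficients and data satisfy $\|V\|_*\le C\va$ and $F_*\le C\va M_i$. We apply Lemma \ref{lem:top} to the first term of $\mathcal R$ and H\"older's inequality to the others, and scale back:
\[
|\mathcal R(\psi_i\varphi)|\le C\va^{1/2}\xi_i\,r_i^{n+p}\,\Phi(M_i).
\]
By Jensen's inequality and $\sigma\ell\ge2$, we have $\Phi(M_i)\le C\fint_{P_i}\Phi(u)+Cr_i^2$. Since $|P_i|\approx r_i^{n+p+2}$,
\[
|\mathcal R(\varphi)|\le C\va^{1/2}\sum_i\iint_{P_i}(\zeta^2+d^2)\big(d^{-2}\Phi(u)+1\big)\le C\va^{1/2}I+C .
\]

Return to \eqref{eq:id} and let $w=\Phi(u)^{1/2}$. Using $\Phi'^2\le C\Phi\Phi''$ and $\vartheta_k'\le0$, we get
\[
\iint\vartheta_k|\nabla(\zeta\chi_jw)|^2\le C\iint\big(|\nabla(\zeta\chi_j)|^2+d^p|\pa_t(\zeta^2)|\big)\Phi(u)+C\va^{1/2}I+C .
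\]
Apply \eqref{eq:hardy} on the left and \eqref{eq:young} on the right, and let $k,j\to\infty$. The term with $\nabla\chi_j$ tends to $0$ because $I<\infty$. We obtain $I\le C(\delta+\va^{1/2})I+C_\delta$. Choose $\delta$ and $\va$ small.
\end{proof}

Fix $\alpha=\min\{\alpha_1,\alpha_2/2,\sigma\}$. This exponent does not depend on $\ell$.

\begin{lem}\label{lem:decay}
There are $\theta\in(0,\frac16)$ and $\va>0$ such that \eqref{eq:norm} implies
\[
\|u\|_{L^2(\cQ_{3\theta})}\le\theta^{\frac{n+p+2}2+\alpha}.
\]
\end{lem}

\begin{proof}
Take any sequence $D_k,u_k$ satisfying \eqref{eq:norm} with $\va\to0$, and extend $u_k$ by zero. The distance functions $d_k$ are $1$-Lipschitz and vanish at $0$. So a subsequence converges locally uniformly to a function $d$, which is the distance to the complement of $D=\{d>0\}$. Each $\varphi\in C_c^\infty(D)$ belongs to $C_c^\infty(D_k)$ for large $k$. Hence $D$ is admissible.

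By \eqref{eq:whit} and Theorem \ref{thm:int}, for each $\tau>0$ the $u_k$ are eventually uniformly bounded and equicontinuous on $(B_1\cap\{d\ge\tau\})\times(-1,0)$. They are also bounded in $E_\loc(\cQ_1)$. By Lemma \ref{lem:comp}, a subsequence converges uniformly on each of these sets to a solution $v$ of \eqref{eq:frozen}, with $\lambda d^p\le\bar\rho\le\Lambda d^p$.

For $h>0$ we have $s^2\le h^2+C_h\Phi(s)$. So Lemma \ref{lem:bcacc} gives, for large $k$,
\[
\iint_{(B_1\cap\{d<\tau\})\times(-1,0)}u_k^2\le Ch^2+C_h\tau^2 .
\]
Therefore $u_k\to v$ in $L^2(B_1\times(-1,0))$, with $v$ extended by zero. By Fatou's lemma, $\iint_{\cQ_1}d^{-2}\Phi(v)<\infty$. Hence $(|v|-h)_+/d\in L^2(\cQ_1)$ for all $h>0$, and Proposition \ref{prop:frozen} gives
\[
\|v\|_{L^2(\cQ_{3\theta})}\le C_0\theta^{\frac{n+p+2}2+\alpha_2},
\]
with $C_0$ independent of the sequence and of $\theta$. Fix $\theta$ with $C_0\theta^{\alpha_2}<\theta^\alpha$. The lemma follows by contradiction.
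\end{proof}

Put $\beta=1/\max\{2,p+2\}$.

\begin{thm}\label{thm:bdry}
Assume \eqref{eq:p} and \eqref{eq:ellip}--\eqref{eq:hyp}. Let $x_0\in\pa\Omega$, $t_0\le0$ and $R>0$. Let $u$ be a weak solution in $\cQ_{3R}(x_0,t_0)$ that vanishes on the lateral boundary, and put $M=\|u\|_{L^2(\cQ_{3R}(x_0,t_0))}+F_0$. Then for $(x,t),(y,s)\in\cQ_R(x_0,t_0)$,
\[
|u(x,t)|\le CMd(x)^\alpha,\qquad|u(x,t)-u(y,s)|\le CM\big(|x-y|+|t-s|^\beta\big)^\alpha,
\]
where $C$ may also depend on $R$.
\end{thm}

\begin{proof}
We may take $(x_0,t_0)=(0,0)$ and $R=1$. Since \eqref{eq:bc} persists when $\ell$ increases, we may assume $\ell\ge2/\sigma$.

The change of variables $(x,t)\mapsto(\bar x+rx,\bar t+r^{p+2}t)$ multiplies $\|V\|_{q,\sigma}$ and $F_0$ by $r^\sigma$. Let $\bar x\in\pa\Omega\cap B_2$ and $\bar t\in(-1,0]$. For a small fixed $r_0$ and a large fixed $C_1$, the functions
\[
u_j(x,t)=\frac{u\big(\bar x+r_jx,\ \bar t+r_j^{p+2}t\big)}{C_1M\theta^{j\alpha}},\qquad r_j=r_0\theta^j,
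\]
satisfy \eqref{eq:norm} for all $j\ge0$. This follows by induction from Lemma \ref{lem:decay} and $\alpha\le\sigma$. Hence
\[
\|u\|_{L^2(\cQ_r(\bar x,\bar t))}\le CMr^{\frac{n+p+2}2+\alpha}\qquad(r\le r_0).
\]

Let $(x,t)\in\cQ_1$, and let $\bar x$ be a point of $\pa\Omega$ nearest to $x$. Then $P(x,t)\subset\cQ_{2d(x)}(\bar x,t)$. So $\fint_{P(x,t)}u^2\le CM^2d(x)^{2\alpha}$ if $2d(x)\le r_0$, and this bound is trivial otherwise. Put $r=c_*d(x)$. Theorem \ref{thm:int} and \eqref{eq:whit} give $|u(x,t)|\le CMd(x)^\alpha$. For $|x-y|\le r/2$ and $0\le t-s\le r^{p+2}/4$, they also give
\[
|u(x,t)-u(y,s)|\le CMr^\alpha\Big(\frac{|x-y|}r+\Big(\frac{t-s}{r^{p+2}}\Big)^{1/2}\Big)^\alpha\le CM\big(|x-y|+|t-s|^\beta\big)^\alpha .
\]
For all other $(y,s)\in\cQ_1$ with $s\le t$, we have $d(x)+d(y)\le C(|x-y|+|t-s|^\beta)$. The second estimate then follows from the first.

So far $C$ depends on $\ell$. The same argument bounds $|u|/d^\alpha$ on $\cQ_{5/2}$, so \eqref{eq:bc} holds there with $\ell=2/\alpha$. Repeating the proof with this $\ell$ removes the dependence.
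\end{proof}

\begin{rem}
Theorem \ref{thm:bdry} fails at $p=-2$. For $0<\mu<1$, the functions $u=x^\mu e^{\mu(\mu-1)t}$ solve $x^{-2}\pa_tu=\pa_x^2u$ for $x>0$ and satisfy \eqref{eq:bc} locally. They are locally bounded uniformly in $\mu$, but they have no common modulus of continuity at $x=0$.
\end{rem}

\subsection{The Cauchy-Dirichlet problem}

\begin{thm}\label{thm:main}
Let $p>-2$, let $\Omega$ be a bounded open set satisfying \eqref{eq:cdc}, and assume \eqref{eq:ellip} and \eqref{eq:hyp} for some $q>\frac{n+2}2$ and $\sigma>0$. Then \eqref{eq:main} has exactly one weak solution $u$. It is continuous on $\overline\Omega\times[-1,0]$, vanishes on the parabolic boundary, and satisfies
\begin{equation}\label{eq:final}
|u(x,t)-u(y,s)|\le CF_0\big(|x-y|+|t-s|^\beta\big)^\alpha
\end{equation}
there, with $\beta=1/\max\{2,p+2\}$. The exponent $\alpha>0$ depends only on $n,p,q,\sigma,\lambda,\Lambda,\kappa$, and $C$ depends in addition on $\diam\Omega$.
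\end{thm}

\begin{proof}
Let $u$ be any weak solution, extended by zero for $t<-1$. Apply Theorem \ref{thm:bdry} with $R=1+\diam\Omega$ and arbitrary $t_0\le0$. It shows that $M(t_0)=\sup_{\Omega\times(-\infty,t_0)}|u|$ is finite, and that
\[
M(t_0)\le M(t_0-h)+Ch^{\alpha\beta}\big(M(t_0)+F_0\big)\qquad(0<h<1).
\]
Fix $h$ with $Ch^{\alpha\beta}\le\frac12$. Since $M(-1)=0$, finitely many steps give $M(0)\le CF_0$. Theorem \ref{thm:bdry} now yields \eqref{eq:final} and $|u|\le CF_0d^\alpha$. Applied to the difference of two solutions, this gives uniqueness.

For existence, multiply $f$ and $\bF$ by the indicator function of $\{d>1/k\}$. The truncated data satisfy $N<\infty$, so Proposition \ref{prop:LM} provides a solution $u_k$. It satisfies \eqref{eq:bc} with $\ell=2$, by \eqref{eq:hardy}. By the first part of the proof and Theorem \ref{thm:int}, a subsequence converges uniformly, and weakly in $E_\loc$, to a function $u$ with $|u|\le CF_0d^\alpha$. This $u$ is a weak solution of \eqref{eq:main}.
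\end{proof}

If $|a(x,t)-a(x,s)|\le\varpi(|t-s|)$ and \eqref{eq:dini} holds, then $Sa$ is bounded. So $d^p(Sa)^2\le Cd^{\sigma-2}$ for every $\sigma\le p+2$, and the condition on $a$ in \eqref{eq:hyp} is satisfied.

\section{Optimality of the time regularity}\label{sec:sharp}

In this section $\varpi$ is continuous, concave and nondecreasing on $[0,\infty)$, with $\varpi(0)=0$, and \eqref{eq:dini} \emph{fails}.

\begin{thm}\label{thm:sharp}
Let $\Omega$, $\omega$ and $p$ be as in Theorem \ref{thm:main}. There are constants $\lambda,\Lambda$, a ball $B\Subset\Omega$, and a sequence of problems \eqref{eq:main} with $\bb=\be=0$ and $c=0$ such that:
\begin{itemize}
\item $a_k$ and $A_k$ satisfy \eqref{eq:ellip} and are smooth in $t$, and $|a_k(x,t)-a_k(x,s)|\le\varpi(|t-s|)$;
\item $f_k$ and $\bF_k$ are uniformly bounded and vanish for $x\notin B$;
\item the solutions satisfy $0\le u_k\le1$, but they are not equicontinuous on $\overline B\times[-1,0]$.
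\end{itemize}
\end{thm}

Modulating $a$ and $A$ together creates an effective drift. This mechanism is known in homogenization; see Touboul et al.\ \cite{TLAGC}. We add up the drifts produced at many scales. Lacunary modes with frequencies $(N,N^2)$ also appear in Niebel's counterexample \cite{Niebel}. To keep $A$ bounded, we use the recursion of Rudin-Shapiro type employed by Fournier \cite{Fournier}.

\begin{lem}\label{lem:drift}
For every $\delta>0$ and $M_0>0$, there are $M\ge M_0$ and smooth functions $a_0,A_0,\chi$ on $\R^2$, periodic in both variables, with
\[
|a_0-1|+|A_0-1|+|\chi|\le\delta,\qquad|a_0(x,t)-a_0(x,s)|\le\delta\varpi(|t-s|),
\]
such that $X=x+Mt+\chi$ solves $a_0\pa_tX=\pa_x(A_0\pa_xX)$.
\end{lem}

\begin{proof}
\emph{Step 1: the coefficient $a_0$.} We may assume that $\varpi$ is constant on $[1,\infty)$. By concavity, $\varpi(h)=\int_{(0,1]}\min\{h,s\}\,d\mu(s)$ for a positive measure $\mu$. For $j\ge0$, let $N_j=4^j$ and let $m_j$ be the integral of $s\,d\mu(s)$ over $(N_{j+1}^{-2},N_j^{-2}]$. Then
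\begin{equation}\label{eq:mod}
\sum_jm_j\min\{1,N_j^2h\}\le\varpi(h)\le16\sum_jm_j\min\{1,N_j^2h\}.
\end{equation}
In particular, $N_k\varpi(N_k^{-2})\le16\sum_j4^{-|k-j|}N_jm_j$. The left side is not square summable in $k$, because \eqref{eq:dini} fails. By Young's inequality for convolutions, $(N_jm_j)$ is not square summable either. The same is then true of $\gamma_j=\min\{1,N_jm_j\}$.

Let $\va\in(0,\frac14)$, $L\ge1$ and $j_0\ge1$ be parameters. Choose $j_1$ so that $\Gamma=(\sum_{j=j_0}^{j_1}\gamma_j^2)^{1/2}$ lies in $[L,L+1]$. From now on all indices run from $j_0$ to $j_1$. Put
\[
\theta_j=N_jx+N_j^2t,\qquad c_j=\gamma_j/\Gamma,\qquad a_0=1+\va\sum_j\gamma_jN_j^{-1}\cos\theta_j .
\]
Then $|a_0-1|\le2\va$. By \eqref{eq:mod}, $|a_0(x,t)-a_0(x,s)|\le2\va\varpi(|t-s|)$.

\emph{Step 2: the corrector.} Starting from $Y_{j_0-1}=0$ and $Z_{j_0-1}=1$, define
\[
Y_j=Y_{j-1}+c_je^{i\theta_j}Z_{j-1},\qquad Z_j=Z_{j-1}-c_je^{-i\theta_j}Y_{j-1}.
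\]
Then $|Y_j|^2+|Z_j|^2=(1+c_j^2)(|Y_{j-1}|^2+|Z_{j-1}|^2)$. Since $\sum c_j^2=1$, it follows that $|Y_j|,|Z_j|\le2$. By induction, $Y_j$ and $Z_j$ are linear combinations of the functions $\exp(i\sum_{k\le j}\epsilon_k\theta_k)$ with $\epsilon_k\in\{0,\pm1\}$, and the constant term of $Z_j$ is $1$. Bernstein's inequality, applied to the differences $Z_k-Z_{k-1}$, gives
\[
|\pa_xZ_{j-1}|\le C\sum_{k<j}c_kN_k,\qquad|\pa_x^2Z_{j-1}|+|\pa_tZ_{j-1}|\le C\sum_{k<j}c_kN_k^2 .
\]
Let
\[
\Psi=\va\operatorname{Re}\sum_jc_jN_j^{-2}e^{i\theta_j}Z_{j-1}.
\]
Since $\sum_jc_je^{i\theta_j}Z_{j-1}=Y_{j_1}$, we get
\[
|\pa_x^2\Psi+\va\operatorname{Re}Y_{j_1}|+|\pa_t\Psi-\va\operatorname{Re}(iY_{j_1})|\le C\va\sum_{k<j}4^{k-j}c_kc_j\le C\va .
\]
Also $|\pa_x\Psi|\le C\va\sum_jN_j^{-1}$. Thus, with an absolute constant $C$,
\begin{equation}\label{eq:Psi}
|\pa_x\Psi|+|\pa_x^2\Psi|+|\pa_t\Psi|\le C\va .
\end{equation}

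\emph{Step 3: the drift.} All these functions have period $2\pi/N_{j_0}$ in $x$. Let $\langle\cdot\rangle$ denote the average in $x$ over a period. The $x$-frequencies of $e^{i\theta_j}Z_{j-1}$ lie in $(\frac23N_j,\frac43N_j)$, and these intervals are disjoint. Only the constant term of $Z_{j-1}$ produces the frequency $N_j$. Hence $\langle\pa_t\Psi\sin\theta_j\rangle=-\va c_j/2$ for every $t$. As $\pa_xa_0=-\va\sum_j\gamma_j\sin\theta_j$, we find
\[
M:=\langle\pa_t\Psi\,\pa_xa_0\rangle=\tfrac12\va^2\Gamma\qquad\text{for every }t .
\]
Since $\langle a_0\rangle=1$, the function
\[
G(x,t)=\int_0^x\big(Ma_0-\pa_t\Psi\,\pa_xa_0\big)\,dx'
\]
is periodic in $x$. Since $\langle|\pa_xa_0|^2\rangle\le\Gamma^2$, it satisfies $|G|\le C\Gamma/N_{j_0}$. Now put
\[
\chi=\pa_x\Psi,\qquad A_0=\frac{1+a_0\pa_t\Psi+G}{1+\pa_x^2\Psi}.
\]
Then $A_0\pa_xX=1+a_0\pa_t\Psi+G$, whose $x$-derivative is $a_0(\pa_t\chi+M)=a_0\pa_tX$. Choose first $\va$ small in terms of $\delta$, then $L$ so that $M\ge M_0$, and finally $j_0$ so that $|G|\le\va$. The required bounds follow from \eqref{eq:Psi}.
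\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
After a translation, take $B=B_r\Subset\Omega$. Fix $\delta\le\min\{\frac12,r\}$ with $\delta\sup_B\omega^{-p}\le1$. Apply Lemma \ref{lem:drift} with $M_0=k$, and regard the resulting functions as functions of $(x_1,t)$. Put
\[
A_k=A_0I,\qquad a_k=a_0\omega^{-p}\ \text{ in }B,\qquad a_k=a_0\ \text{ in }\Omega\setminus B .
\]
Then $X(x_1,t)$ solves the homogeneous equation in $B$.

Take $\phi\in C_c^\infty(B)$ with $0\le\phi\le1=\phi(0)$, and let $U=2(t+1)\phi(x)$. For $t<-\frac12$ put $f_k=a_k\omega^p\pa_tU$ and $\bF_k=A_k\nabla U$. For $t\ge-\frac12$ put $f_k=0$ and $\bF_k=0$. For each $k$ the derivative $\pa_ta_k$ is bounded. So Theorem \ref{thm:main} gives a solution $u_k$, and the usual weak maximum principle applies to it. Hence $u_k=U$ for $t\le-\frac12$, and $0\le u_k\le1$ throughout.

Suppose the $u_k$ were equicontinuous on $\overline B\times[-1,0]$. Then there would be $h\in(0,\frac12)$ such that, for all $k$ and all $t\in[-\frac12,-\frac12+h]$,
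\begin{equation}\label{eq:equi}
u_k(0,t)\ge\tfrac78,\qquad u_k(\cdot,t)\le\tfrac18\ \text{ on }\pa B .
\end{equation}
Consider the solution
\[
w_k=\frac98-\frac{x_1+\chi+M(t+\frac12)}{16r},
\]
and let $t_k=-\frac12+14r/M$. For large $k$ we have $t_k<-\frac12+h$. Since $|x_1+\chi|\le2r$ in $\overline B$, we have $w_k\ge1$ at $t=-\frac12$ and $w_k\ge\frac18$ for $t\le t_k$. By comparison, $u_k\le w_k$ in $B\times[-\frac12,t_k]$. But $w_k(0,t_k)\le\frac38$, which contradicts \eqref{eq:equi}.
\end{proof}

\end{document}
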